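\documentclass[10pt]{article}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rema}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\newtheorem{intcoro}[intthm]{Corollary}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\AAA}{\mathscr{A}}
\newcommand{\BBB}{\mathscr{B}}
\newcommand{\GGG}{\mathscr{G}}
\newcommand{\HHH}{\mathscr{H}}
\newcommand{\XXX}{\mathscr{X}}
\newcommand{\YYY}{\mathscr{Y}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
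\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\GLG}{\overline{\mathrm{LG}}}
\newcommand{\Css}{C_{\mathrm{ss}}}

\title{Testing homomorphisms of abelian schemes\\ at closed points over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be the generic fibres of abelian schemes over a smooth variety $S$ over a finite field $k$. We determine all dimensions in which the closed fibres detect the existence of an isogeny, a surjective homomorphism, a non-zero homomorphism, or a homomorphism with kernel of given dimension from $A$ to $B$. We do this in every characteristic, over $k(S)$ and over its algebraic closure, with no minuscule weights hypothesis. This settles the case excluded from a theorem of Gajda and Petersen. The tools are Frobenius tori, characters of finite groups, and tensor operations on liftings to characteristic zero.
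\end{abstract}

\section{Introduction}

Let $\AAA$ and $\BBB$ be abelian schemes, with generic fibres $A$ and $B$, over a smooth variety $S$ over a finitely generated field $k$. Gajda and Petersen \cite[Thm.~A]{GP} proved that the existence of an isogeny, a surjective homomorphism, a non-zero homomorphism, or a homomorphism with kernel of given dimension from $A$ to $B$ can be tested on the $m$-dimensional subvarieties of $S$. Their theorem holds over $k(S)$ and over $\ol{k(S)}$. It excludes one case, namely $k$ finite and $m=0$. We determine exactly in which dimensions each of its assertions remains true in that case.

From now on $k$ is a finite field of characteristic $p$. The {\em rank} of a homomorphism is the dimension of its image. There is a homomorphism $A\to B$ of rank $r$ if and only if $A$ and $B$ have a common isogeny factor of dimension $r$, so we may suppose that $\dim A\ge\dim B$. For $a\ge b\ge r\ge1$ consider the following statement.

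\begin{quote}
$\LG(a,b,r)$: Let $\AAA,\BBB$ be abelian schemes of relative dimensions $a,b$ over a smooth $k$-variety $S$. If for every closed point $s$ of a dense open subscheme of $S$ there is a $k(s)$-homomorphism $A_s\to B_s$ of rank $r$, then there is a $k(S)$-homomorphism $A\to B$ of rank $r$.
\end{quote}

We write $\LG(a,b,+)$ for the same statement about non-zero homomorphisms, and $\GLG$ for the versions over $\ol{k(s)}$ and $\ol{k(S)}$. Surjections correspond to $r=b$, isogenies to $r=a=b$, and kernels of dimension $\kappa$ to $r=a-\kappa$. The implications from global to local always hold \cite[Lemma 3.6]{GP}.

\begin{intthm}[Thm.~\ref{geom}]\label{thmA}
Let $a\ge b\ge1$.
\begin{enumerate}
\item[(a)] $\GLG(a,b,b)$ holds if and only if $a-b\le2$ or $(a,b)\in\{(4,1),(5,2)\}$.
\item[(b)] For $0<r<b$, $\GLG(a,b,r)$ holds if and only if $r=2$, $b=3$ and $a\le5$.
\item[(c)] $\GLG(a,b,+)$ holds if and only if $a\le4$.
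\end{enumerate}
\end{intthm}

Following Khare and Larsen \cite{KL}, Gajda and Petersen obtained the geometric principles for non-zero homomorphisms, surjections and isogenies when both $A$ and $B$ satisfy Zarhin's minuscule weights conjecture \cite[Thms.~5.5, 5.6]{GP}. That conjecture holds for ordinary abelian varieties \cite{Za} and, by recent work of Broe and Jiang \cite{BJ}, in dimension at most $4$. B\"ultel showed that it fails in general \cite{Bu05,Bu22}. In particular he observed that it fails for a fivefold constructed by Oort and van der Put \cite{OP}. Part (c) can be deduced from these works, and the case $a=b$ of (a) is known in substance (cf.~\cite{PaR}).

The main new points in (a) are the principle for $a-b\le2$ in arbitrary dimension, and a counterexample with $(a,b)=(6,3)$. The counterexample is a simple sixfold whose Tate module is a twisted symmetric cube of the Tate module of a threefold with real multiplication.

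Over $k(S)$ the answer depends on the characteristic.

\begin{intthm}[Thm.~\ref{rat}]\label{thmB}
Let $a\ge b\ge1$.
\begin{enumerate}
\item[(a)] $\LG(a,b,b)$ holds if and only if $a=b$, or $a=b+1$ and $p\ne2$.
\item[(b)] For $0<r<b$, $\LG(a,b,r)$ is false.
\item[(c)] $\LG(a,b,+)$ holds if and only if $(a,b)=(1,1)$, or $(a,b)=(2,1)$ and $p\neq2$.
\end{enumerate}
\end{intthm}

The case $a=b$ of (a) is classical. The case $a=b+1$ starts from a character identity of the kind used by Prasad and Raghunathan \cite{PrR} to study representations that share eigenvalues. The prime $2$ is exceptional because only in that characteristic does the quaternion group act faithfully on an elliptic curve. We also obtain the missing case of \cite[Cor.~B]{GP}.

\begin{intcoro}[Cor.~\ref{simple}]
Consider abelian schemes of relative dimension $g$ over smooth $k$-varieties. Geometric simplicity of the generic fibre always implies geometric simplicity of some closed fibre if and only if $g\in\{1,3\}$. The same statement for simplicity over $k(S)$ and $k(s)$ holds if and only if $g=1$.
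\end{intcoro}

Our last result has no restriction on the dimensions.

\begin{intthm}[Thm.~\ref{ord}]\label{thmD}
\begin{enumerate}
\item[(a)] The geometric principles for non-zero and for surjective homomorphisms hold whenever at least one of $A$ and $B$ is ordinary.
\item[(b)] For an abelian variety $B$ over $k$ the following are equivalent:
\begin{enumerate}
\item[(i)] $B$ is ordinary.
\item[(ii)] If $B$ is an isogeny factor of every geometric closed fibre of an abelian scheme over a smooth $k$-variety, then it is an isogeny factor of the geometric generic fibre.
\end{enumerate}
\end{enumerate}
\end{intthm}

Common isogeny factors of the closed fibres were studied by Cadoret and Tamagawa \cite{CT} in connection with a question of R\"ossler and Szamuely. They introduced the {\em ghost} of an abelian variety, which governs property (ii), and some ghosts are computed in \cite{Bu22}. Part (a) is a variant of Zarhin's result on ordinary varieties. The substance of (b) is that {\em every} non-ordinary $B$ violates (ii).

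To prove this, and to construct the sixfold, we lift one abelian variety to characteristic zero in several ways, form a tensor product of Hodge structures, and reduce again. The use of Hodge-theoretic operations to produce unusual monodromy in characteristic $p$ goes back to B\"ultel \cite{Bu05}. By \cite[Thm.~A]{GP} with $m=1$, all counterexamples in Theorems \ref{thmA}, \ref{thmB} and \ref{thmD} can be taken over curves.

\medskip\noindent
{\bf Structure of the paper.} Section 2 fixes notation and recalls standard facts. Section 3 uses Frobenius tori to bound from below the number of non-minuscule weights in a Tate module. Section 4 constructs the abelian schemes needed as counterexamples. Section 5 contains the proofs of the main results.

\section{Preliminaries}

\subsection*{Notation}
Throughout, $S$ is a smooth $k$-variety of positive dimension, $K=k(S)$, and $\ell\neq p$ is a prime, odd unless stated otherwise. Varieties are integral but need not be geometrically integral. Hence in constructing counterexamples we may enlarge $k$. A bar over a field denotes an algebraic closure, and we fix an embedding $\ol\Qq\subset\ol\Qq_\ell$. For a closed point $s\in S$ we put $q_s=|k(s)|$ and write $\Fr_s\in\pi_1(S)$ for a Frobenius element.

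A {\em factor} is an isogeny factor, $\sim$ denotes isogeny, and $\gcd(A,B)$ is the largest common factor of $A$ and $B$. We put $\End^0=\End\otimes\Qq$ and $V(A)=V_\ell(A)\otimes\ol\Qq_\ell$. Actions of $\Qq$-algebras are unital and up to isogeny. We write $\Css$ for a supersingular elliptic curve over $\ol\Ff_p$. Then $D_p=\End^0(\Css)$ is the quaternion algebra over $\Qq$ ramified at $p$ and $\infty$.

An abelian variety over an algebraically closed field of characteristic $p$ descends to a finitely generated field. It therefore has a {\em model}, that is, it comes from an abelian scheme over some $S$. Finitely many such varieties have models over a common $S$. Statements about their closed fibres refer to suitable models.

\subsection*{Galois representations}
\begin{thm}[Tate, Zarhin, Mori; \cite{Ta66}, {\cite[XII.2.5]{MB}}]\label{tate}
Let $A,B$ be abelian varieties over a finitely generated field $F$ of characteristic $p$. For every prime $\ell\ne p$ the representation $V_\ell(A)$ is semisimple and
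$$\Hom_F(A,B)\otimes\Qq_\ell=\Hom_{\Gal(F)}(V_\ell(A),V_\ell(B)).$$
\end{thm}

In particular $B$ is a factor of $A$ if and only if $V(B)$ embeds in $V(A)$.

Let $\AAA/S$ be an abelian scheme and let $G$ be the Zariski closure of the image of $\pi_1(S)$ in $\GL(V(A))$. This group is reductive. We call $S$ {\em neat} for $A$ if $G$ is connected, $\AAA[\ell]$ is constant, and the simple factors of $A$ extend to abelian schemes over $S$. This can be arranged by passing to a connected finite \'etale cover of a dense open subscheme, which preserves all our local hypotheses.

If $S$ is neat, all geometric endomorphisms of $A$ are defined over $K$. The eigenvalues of $\Fr_s$ are congruent to $1$ modulo $\ell$, so they generate a torsion-free group $\Phi_s\subset\ol\Qq^\times$. Hence all geometric endomorphisms of $A_s$ are defined over $k(s)$. Applying this to $A\times B$ gives:

\begin{rema}\label{georat}
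A counterexample to one of the statements $\GLG$ yields a counterexample to the corresponding statement $\LG$.
\end{rema}

Suppose that $S$ is neat and $A$ is simple. Let $L$ be the centre of $\End^0(A)$, let $d=[L:\Qq]$ and $e^2=[\End^0(A):L]$. By Albert's classification \cite[\S21]{Mu}, either $L$ is a CM field, or $L$ is totally real and $e\le2$. By Theorem \ref{tate},
\begin{equation}\label{dec}
V(A)=\bigoplus_{\sigma:L\to\ol\Qq}V_\sigma^{\oplus e},\qquad 2\dim A=den,
\end{equation}
where the $V_\sigma$ are irreducible, pairwise non-isomorphic, and of the same dimension $n$. The traces of the endomorphisms $x\Fr_s^i$ with $x\in L$ are rational. Hence $\gamma\in\Gal(\ol\Qq/\Qq)$ carries the eigenvalues of $\Fr_s$ on $V_\sigma$ to those on $V_{\gamma\sigma}$.

\subsection*{Abelian varieties over finite fields}
The {\em eigenvalues} of an abelian variety $Y/\Ff_q$ are those of Frobenius on $V(Y)$. The {\em slope} of $x\in\ol\Qq^\times$ at a $p$-adic valuation $v$ of $\ol\Qq$ is $v(x)/v(q)$. We use the following standard facts (cf.~\cite{Ta69}).
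\begin{enumerate}
\item[(F1)] A $\Gal(\ol\Qq/\Qq)$-stable set of eigenvalues of $Y$, taken with full multiplicities, is the family of eigenvalues of an abelian subvariety stable under $\End(Y)$.
\item[(F2)] The slopes of the eigenvalues at $v$ lie in $[0,1]$ and are symmetric about $\frac12$. The product of a slope and its multiplicity is an integer. So if $\dim Y\le2$, all slopes lie in $\{0,\frac12,1\}$.
\item[(F3)] A product $\prod x_i^{n_i}$ of eigenvalues is a root of unity if and only if $\sum n_i=0$ and it has slope $0$ at every $v$.
\item[(F4)] For a simple abelian variety over $\ol\Ff_p$, the index of the endomorphism algebra is the least common multiple of its local indices at the places above $p$.
\end{enumerate}

\subsection*{Twists}
Let $\Gamma$ be a finite group. It acts freely on a dense open subscheme $S'$ of an affine space over $k$. Put $S=S'/\Gamma$. If $\Gamma$ acts on an abelian variety $X/k$, the {\em twist} $(X\times S')/\Gamma$ is an abelian scheme over $S$. Its Tate module is $V_\ell(X)$, on which $\pi_1(S)$ acts through its quotient $\Gal(\ol k/k)\times\Gamma$.

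\section{Frobenius tori}

{\em Throughout this section $S$ is neat for the abelian varieties under consideration and for their product.}

\medskip
The Zariski closure of the group generated by $\Fr_s$ in $G$ is a torus with character group $\Phi_s$. We call $s$ {\em generic} for $A$ if this torus is maximal. The eigenvalues of $A_s$ are then the weights of $V(A)$, and we view them in the vector space $\Phi_s\otimes\Rr$. Both the Weyl group and $\Gal(\ol\Qq/\Qq)$ act linearly on this space and permute the weights. A point generic for $A$ is generic for every factor of $A$. The next lemma is due to Serre \cite{Se}; see also \cite{LP}.

\begin{lemm}\label{serre}
Every non-empty open conjugation-invariant subset of the image of $\pi_1(S)$ contains $\Fr_s$ for some generic $s$.
\end{lemm}

{\em Proof.} By (F3), the group of multiplicative relations among the eigenvalues of $A_s$ is determined by the set of their slope vectors. By (F2) only finitely many such groups occur. So the characteristic polynomials of the non-generic $\Fr_s$ lie in a closed set of dimension less than the rank of $G$, and these $\Fr_s$ lie in a proper closed subset of $G$. Since $G$ is connected, a non-empty open subset of the image is Zariski dense in $G$. Now apply Chebotarev's theorem. \hfill$\Box$

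\medskip
The {\em vertices} of an irreducible representation of $G$ are the vertices of the convex hull of its weights. They form the Weyl orbit of the highest weight, so two irreducible representations with a common vertex are isomorphic. The representation is {\em minuscule} if all its weights are vertices. We call $A$ minuscule if all irreducible constituents of $V(A)$ are. The first case of the next lemma is the argument of \cite{KL} and \cite[\S5]{GP}.

\begin{lemm}\label{gcd}
Let $s$ be generic for $A\times B$. Assume that $A$ and $B$ are both minuscule, or that one of $A_s$ and $B_s$ is ordinary. Then $\gcd(A_s,B_s)\sim\gcd(A,B)_s$.
\end{lemm}

{\em Proof.} After cancelling $\gcd(A,B)$ we may assume that $V(A)$ and $V(B)$ have no common constituent. Suppose that $x$ is a common eigenvalue of $A_s$ and $B_s$. We get a contradiction if $x$ is a vertex of every constituent in which it occurs. In the first case this is clear.

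In the second case all slopes of $x$ are $0$ or $1$. Write $x$ as a convex combination, with positive coefficients, of weights $x_i$. The slopes of the $x_i$ lie in $[0,1]$, so $x_i$ and $x$ have the same slope at every $v$. By (F3) and the torsion-freeness of $\Phi_s$ we get $x_i=x$. Thus $x$ is a vertex. \hfill$\Box$

\medskip
For simple $A$, the number $o$ of vertices of $V_\sigma$ in \eqref{dec} does not depend on $\sigma$, and either all the $V_\sigma$ are minuscule or none is. This follows from the Galois action at a generic point.

\begin{prop}\label{bound}
Let $A$ be simple and not minuscule.
\begin{enumerate}
\item[(a)] We have $deo\ge5$.
\item[(b)] We have $\dim A\ge5$. If $\dim A=5$, then $deo=8$.
\end{enumerate}
\end{prop}

{\em Proof.} (a) Fix a generic $s$ and suppose that $deo\le4$. Clearly $o\ge2$.

{\bf Case A}: $o=2$. Then $de\le2$, and the derived group acts on $V_\sigma$ as $\Sym^m$ of $\SL_2$ with $m\ge2$. The weights of $V_\sigma$ are $x_i=x_0t^i$ for $0\le i\le m$, with $t\neq1$. Choose a Euclidean norm on $\Phi_s\otimes\Rr$ invariant under the finite group of linear maps permuting the weights of $V(A)$. A sphere about the origin is Galois stable and meets a line in at most two points. So it contains at most $2de\le4$ eigenvalues, counted with multiplicity. By (F1) and (F2), all slopes of $A_s$ lie in $\{0,\frac12,1\}$. By (F3), $t$ has non-zero slope at some $v$. Hence $m=2$, the slope of $x_1$ at $v$ is $\frac12$, and those of $x_0,x_2$ are $0$ and $1$.

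The weights $x_0,x_2$ have the same norm, and $x_1$ has smaller norm. So the middle weights of the various $V_\sigma$ form a Galois stable set of total multiplicity $de$. By (F1) we get $de=2$ and $A_s\sim C\times Y$. Here $C$ is a supersingular elliptic curve, $Y$ is an ordinary surface, and $\End^0(A)$ acts on both.

If $e=2$, then $\End^0(A)\cong D_p$. This is impossible, because $D_p\otimes\Qq_p$ cannot act on the two-dimensional $p$-adic Tate module of $Y$. If $d=2$, then $L\subset D_p$ is imaginary quadratic. The root of unity $x_1^2/q_s\in\Phi_s$ is trivial, so $x_0x_2=x_1^2=q_s$. Thus the weights of $V_\sigma$ are stable under complex conjugation, and $V_\sigma\cong V_{\bar\sigma}$. This contradicts \eqref{dec}.

{\bf Case B}: $o\ge3$. Then $d=e=1$, and a polarization makes $V(A)$ an irreducible symplectic representation of the derived group. The weights are symmetric about the Galois invariant point $q_s^{1/2}\in\Phi_s\otimes\Rr$. So $o=4$, the convex hull is a parallelogram, and the derived group has rank $2$. It is of type $A_1\times A_1$ or $C_2$, since the other root systems of rank $2$ have no Weyl orbit of size $4$. We use the standard coordinates $(i,j)$ on weights, centred at $q_s^{1/2}$. The slope of $(i,j)$ at a fixed $v$ has the form $\frac12+ic_1+jc_2$.

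In type $A_1\times A_1$ the representation is $\Sym^m\boxtimes\Sym^{m'}$, with $m\ge2$ even and $m'$ odd. Adjacent edges carry different numbers of weights, so $\Gal(\ol\Qq/\Qq)$ acts by changing the signs of $i$ and $j$. As it permutes the valuations transitively, $|c_1|$ and $|c_2|$ do not depend on $v$. Both are non-zero by (F3). By (F1) the two weights $(0,\pm1)$ belong to an elliptic curve, so $|c_2|=\frac12$. Then some vertex has slope $\frac12+m|c_1|+m'|c_2|>1$, which is absurd.

In type $C_2$ the highest weight is a multiple of a fundamental weight. Being symplectic and not minuscule, the representation is $\Sym^m$ of the standard representation of $\Sp_4$, with $m\ge3$ odd. Its weights on the boundary $|i|+|j|=m$ have multiplicity one, and the Galois group acts by symmetries of this square. The four vertices belong to an abelian surface, so $mc_1,mc_2\in\{0,\pm\frac12\}$. By (F3) and symmetry we may assume that $c_1=\frac1{2m}$ and $c_2\in\{0,\frac1{2m}\}$. The eight weights $(\pm(m-1),\pm1)$ and $(\pm1,\pm(m-1))$ belong to an abelian fourfold. Its smallest slope is $\frac1{2m}$ if $c_2=0$, and $\frac1m$ otherwise. In both cases this slope has multiplicity $2$, contrary to (F2).

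(b) Suppose that $den\le10$. Since $n\ge3$ and $den$ is even, we have $de\le2$. By (a) we have $o\ge3$, so $G$ acts on $V_\sigma$ through a group of semisimple rank at least $2$.

If $de=2$, then $n\le5$. The only non-minuscule possibility is the standard representation of $\SO_5$, with $n=5$ and $o=4$.

If $de=1$, then $V(A)$ is symplectic and $o\ge5$. The only irreducible symplectic representations of dimension at most $10$ of simple groups of rank at least $2$ are the standard representations of symplectic groups, and these are minuscule. So $V(A)$ is the tensor product of the standard representation of $\SL_2$ and an irreducible orthogonal representation of dimension $3$, $4$ or $5$. If the latter is $\Sym^2$ or $\Sym^4$ of $\SL_2$, then $o=4$. If it is the standard representation of $\SO_4$, then $V(A)$ is minuscule. There remains the standard representation of $\SO_5$, which gives $n=10$ and $o=8$. \hfill$\Box$

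\medskip
Part (b) contains another proof of the result of Broe and Jiang \cite{BJ} that abelian varieties of dimension at most $4$ are minuscule.

\begin{lemm}\label{three}
Let $Y$ be a simple factor of $A$ of dimension $3$, and let $\ell$ split completely in the centre $L$ of $\End^0(Y)$. Then $Y_s$ is simple for some $s$ which is generic for $A$.
\end{lemm}

{\em Proof.} We apply \eqref{dec} to $Y$, which is minuscule by Proposition \ref{bound}. We need a generic $s$ such that $Y_s$ has no elliptic factor.

If $n=1$, the monodromy group of $Y$ is a torus, so $\End^0(Y_s)=\End^0(Y)$ for all generic $s$. If $n=2$, then $L$ is cubic, and for generic $s$ the six eigenvalues are distinct. An elliptic factor would then be stable under $L$ by (F1), which is impossible.

If $n=3$, the derived group acts on $V_\sigma$ as $\SL_3$. This representation is not self-dual, so $d=2$ and $e=1$. If $n=6$, then $d=e=1$ and the derived group is $\Sp_6$. In both cases $V_\sigma$ is defined over $\Qq_\ell$. A Lie algebra has the same derived algebra as its algebraic envelope, so the image of $\pi_1(S)$ on $V_\sigma$ contains an open subgroup of $\SL_3(\Qq_\ell)$, resp.\ $\Sp_6(\Qq_\ell)$. Such a subgroup contains elements with irreducible characteristic polynomial over $\Qq_\ell$, namely regular elements near $1$ in a torus attached to the unramified extension of degree $n$. Irreducibility is an open condition. By Lemma \ref{serre} there is a generic $s$ whose eigenvalues on $V_\sigma$ have degree at least $3$ over $\Qq$. All eigenvalues of $Y_s$ are conjugate to these, so $Y_s$ has no elliptic factor. \hfill$\Box$

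\section{Abelian schemes}

We begin with a known example (cf.~\cite{Bu22}).

\begin{prop}\label{OvdP}
For every odd $g\ge5$ there is a geometrically simple abelian variety $A_g$ of dimension $g$ in characteristic $p$ such that $\Css$ is a factor of every geometric closed fibre.
\end{prop}

{\em Proof.} Oort and van der Put \cite[Thm.~1.1, Ex.~1.5.1]{OP} construct, for every $p$ and $g\ge5$, a $g$-dimensional abelian variety whose geometric endomorphism algebra is a quaternion division algebra over $\Qq$. In \eqref{dec} we then have $d=1$ and $n=g$. The involution $x\mapsto q_s/x$ permutes the $g$ eigenvalues on $V_\sigma$. As $g$ is odd, one of them satisfies $x^2=q_s$. \hfill$\Box$

\subsection*{Deformations}
If a division algebra with a positive involution acts on an abelian variety, there is a {\em compatible} polarization, that is, one whose Rosati involution induces the given involution (cf.~\cite[\S9]{Ko}). Indeed, take any polarization $\lambda$ and a basis $(x_i)$ of the algebra which is orthogonal for $\mathrm{Tr}(xy^*)$. Then a multiple of $\sum_i x_i^\vee\lambda x_i/\mathrm{Tr}(x_ix_i^*)$ is compatible.

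\begin{lemm}\label{deform}
Let $R$ be a complete discrete valuation ring with algebraically closed residue field of characteristic $p$. Let $X_0$ be a polarized abelian variety over the residue field, with an action of a $\Qq$-algebra $D$. Suppose that $X_0[p^\infty]$, with its polarization and its $D$-action, lifts up to isogeny to a $p$-divisible group $\GGG$ over $R$. Then there is an abelian scheme $\XXX/R$ with $D$-action such that $\XXX[p^\infty]=\GGG$ and the special fibre is $D$-isogenous to $X_0$.
\end{lemm}

{\em Proof.} After an isogeny, $X_0[p^\infty]$ is the special fibre of $\GGG$. The theorem of Serre and Tate \cite[Thm.~1.2.1]{Ka} gives a formal abelian scheme to which an order of $D$ and a multiple of the polarization lift. These data are algebraic by Grothendieck's existence theorem. \hfill$\Box$

\medskip
We call a CM field $E$ {\em split} if it contains an imaginary quadratic field in which $p$ splits. We then choose one of the two $p$-adic places of that field, and write $P$ for the set of places of $E$ above it.

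\begin{rema}\label{half}
Let a split CM field $E$ act on $X_0$, and put $\HHH_0=\prod_{w\in P}X_0[w^\infty]$. A compatible polarization identifies $X_0[p^\infty]$, up to isogeny, with $\HHH_0\times\HHH_0^\vee$ and its standard pairing. So if $\HHH_0$ with its $E$-action lifts up to isogeny to $\HHH$, Lemma \ref{deform} applies to $\GGG=\HHH\times\HHH^\vee$.
\end{rema}

\begin{lemm}\label{central}
Let $\XXX$ be an abelian scheme over $\ol\Ff_p[[t]]$ whose two fibres have different Newton polygons, and let $X$ be its geometric generic fibre. Let $D\subset\End^0(X)$ be a division algebra with centre $F$ and index $e$, where $e[F:\Qq]=\dim X$. Then the centralizer of $D$ in $\End^0(X)$ is $F$.
\end{lemm}

{\em Proof.} The centralizer is a semisimple $F$-algebra. If it is larger than $F$, then $\End^0(X)$ contains a commutative semisimple algebra of degree $2\dim X$. After a finite base change this algebra acts on $\XXX$. It splits $\XXX[p^\infty]$, up to isogeny, into pieces acted on by $p$-adic fields of degree equal to their heights. Both fibres of such a piece are isoclinic, with slope equal to its dimension divided by its height. So the two Newton polygons agree, a contradiction. \hfill$\Box$

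\begin{prop}\label{families}
The following abelian varieties exist over an algebraically closed field of characteristic $p$.
\begin{enumerate}
\item[(a)] For even $g$, a simple abelian variety $Q_g$ of dimension $g$ all of whose geometric closed fibres are isogenous to squares.
\item[(b)] For a totally real cubic field $F$ in which $p$ is inert, a threefold $B_3$ with slopes $\frac13,\frac23$ and $\End^0(B_3)=F$.
\item[(c)] For a split CM field $E$ and a place $w\in P$ of degree $f=[E_w:\Qq_p]$, an abelian variety $X$ of dimension $[E:\Qq]$ with $E$-action such that $E$ is its own centralizer in $\End^0(X)$, $X[w^\infty]$ has the slopes $0$ and $\frac1f$, and $X[u^\infty]$ is \'etale for all other $u\in P$.
\end{enumerate}
\end{prop}

{\em Proof.} (a) Let $F$ be a totally real field of degree $g/2$ in which $p$ splits completely. Choose two further primes which split completely in $F$, and one place above each. Let $D$ be the quaternion algebra over $F$ ramified exactly at these two places. The algebra $D\otimes_\Qq D_p^{\mathrm{op}}$ has index at most $2$, so it has a module of dimension $4g$ over $\Qq$. Thus $D$ acts on $X_0=\Css^g$.

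Since $D\otimes\Qq_p=M_2(\Qq_p)^{g/2}$, the group $X_0[p^\infty]$ is $D$-isogenous to a product of $g/2$ copies of $\Css[p^\infty]^2$. A positive involution of $D$ is of orthogonal type. So on each copy, a compatible polarization is a symmetric matrix over $\Qq_p$ times the principal polarization of $\Css$. Replace $\Css$ in this description by a deformation over $\ol\Ff_p[[t]]$ with ordinary generic fibre. Lemma \ref{deform} gives an abelian scheme with $D$-action. Let $Q_g$ be its geometric generic fibre.

By Lemma \ref{central}, the centre $F_0$ of $\End^0(Q_g)$ is a subfield of $F$, and the centralizer of $F$ is $D$. So $D$ is Brauer equivalent to $\End^0(Q_g)\otimes_{F_0}F$. The ramification of $D$ forces $F_0=F$. Hence $\End^0(Q_g)=D$ and $Q_g$ is simple.

Let $Y^m$ be an isotypic component of a geometric closed fibre, where $\Delta=\End^0(Y)$ is a division algebra of index $e$. Then $M_m(\Delta)\otimes\Qq_p$ contains $M_2(\Qq_p)$, so every local index of $\Delta$ above $p$ divides $me/2$. By (F4), $m$ is even.

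(b) We use a stratum of a Hilbert modular variety, as in \cite{GO}. Consider the moduli scheme over $\ol\Ff_p$ of polarized abelian threefolds with $\mathcal O_F$-action and level structure. It is smooth of dimension $3$ \cite{Ra}, and for a suitable polarization module it contains the point $\Css\otimes\mathcal O_F$. The Dieudonn\'e module of a geometric point decomposes as $N=\bigoplus_{i\in\Zz/3}N_i$. Each $N_i$ has rank $2$, and the Verschiebung gives inclusions $\mathsf VN_{i+1}\subset N_i$ of colength one. The partial Hasse invariants $h_i$ are sections of line bundles, and $h_i$ vanishes exactly where $\mathsf V^2N_{i+1}=pN_{i-1}$. Their common zeros are the finitely many superspecial points. Hence there is an irreducible curve through $\Css\otimes\mathcal O_F$ on which $h_1=h_2=0$ and $h_0$ is not identically zero. Let $B_3$ be the abelian variety at its geometric generic point.

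For $B_3$ we have $\mathsf V^2N_0=pN_1$, $\mathsf V^2N_2=pN_0$ and $\mathsf V^2N_1\not\subset pN_2$. Put $\psi=p^{-1}\mathsf V^3$. Then $\psi N_0=\mathsf VN_1$ has colength one in $N_0$, and
$$\psi^2N_0=p^{-1}\mathsf V^2(\mathsf V^2N_1)\not\subset pN_0.$$
So $\psi$ has the slopes $0,1$, and $B_3$ has the slopes $\frac13,\frac23$. In particular $B_3$ is simple. Apply Lemma \ref{central} to a branch of the curve at the superspecial point. It shows that $F$ is a maximal subfield of $\End^0(B_3)$. By Albert's classification, $\End^0(B_3)=F$.

(c) Choose a CM field $E'$, quadratic over $E$, in which $w$ does not split. Choose a CM type of $E'$ with exactly one $p$-adic embedding above $w$ and none above the other places in $P$. Let $X_0/\ol\Ff_p$ be the reduction of an abelian variety of this type with multiplication by $\mathcal O_{E'}$. Then $X_0[u^\infty]$ is \'etale for $u\in P\setminus\{w\}$, and $X_0[w^\infty]$ is a one-dimensional formal $\mathcal O_{E_w}$-module of height $2$ over $\mathcal O_{E_w}$. By \cite[\S4]{Dr} the latter has a deformation over $\ol\Ff_p[[t]]$ whose generic formal module has height $1$. The associated $p$-divisible group has generic slopes $0,\frac1f$. Now apply Remark \ref{half} and Lemma \ref{central}. \hfill$\Box$

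\subsection*{Liftings and tensor operations}
Let $\Omega$ be the algebraic closure of a finitely generated field of characteristic $p$. An algebraic closure of $W(\Omega)[1/p]$ has the cardinality of the continuum, and we identify it with $\Cc$. We write $R$ for the ring of integers of a sufficiently large finite extension of $W(\Omega)[1/p]$. Let $E$ be a split CM field. For $w\in P$ let $\Sigma_w$ be the set of embeddings $E\to\Cc$ which induce $w$. Thus $|\Sigma_w|=[E_w:\Qq_p]$.

\begin{lemm}\label{lift}
Let $E$ act on an abelian variety $X/\Omega$, and put $n=2\dim X/[E:\Qq]$. For each $w\in P$ let $I_{w,1},\dots,I_{w,n}$ be subsets of $\Sigma_w$. Assume that the slopes of $X[w^\infty]$ are the numbers $|I_{w,i}|/|\Sigma_w|$, each repeated $|\Sigma_w|$ times. Then $X$ is $E$-isogenous to the special fibre of an abelian scheme $\XXX/R$ with $E$-action such that each $\tau\in\Sigma_w$ occurs in $\mathrm{Lie}(\XXX_\Cc)$ with multiplicity $\#\{i:\tau\in I_{w,i}\}$.
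\end{lemm}

{\em Proof.} For each $i$ there is a unique CM type of $E$ which meets $\Sigma_w$ in $I_{w,i}$ for all $w\in P$. Let $\mathscr Z_i/R$ be an abelian scheme with complex multiplication by $\mathcal O_E$ of this type. The group $\mathscr Z_i[w^\infty]$ has height $|\Sigma_w|$ and dimension $|I_{w,i}|$, and its special fibre is isoclinic. By the theorems of Dieudonn\'e--Manin and Skolem--Noether, a $p$-divisible group over $\Omega$ with $E_w$-action is determined up to $E_w$-isogeny by its Newton polygon. So Remark \ref{half} applies to $\HHH=\prod_{w\in P}\prod_i\mathscr Z_i[w^\infty]$. \hfill$\Box$

\medskip
Let $H$ be a rational Hodge structure with $E$-action. Write $J_\tau(H)$ for the set of integers $j$ such that $H\otimes_{E,\tau}\Cc$ has a non-zero component of type $(-j,*)$. These sets add under $\otimes_E$, change sign under $E$-linear duality, and are lowered by $1$ under the Tate twist $(-1)$. For $H=H_1(\XXX_\Cc,\Qq)$ as in Lemma \ref{lift} and $\tau\in\Sigma_w$, we have
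$$J_\tau(H)=\begin{cases}\{0\}&\text{if $\tau$ lies in no $I_{w,i}$,}\\ \{1\}&\text{if $\tau$ lies in every $I_{w,i}$,}\\ \{0,1\}&\text{otherwise.}\end{cases}$$

\begin{lemm}\label{tensor}
Let $\XXX_1,\dots,\XXX_m$ be abelian schemes over $R$ with $E$-action, with special fibres $X_i$. Let $\mathbf T$ be an operation composed of tensor products over $E$, $E$-linear duals and Tate twists, and let $H$ be its value on the Hodge structures $H_1(\XXX_{i,\Cc},\Qq)$. Assume that $H$ has weight $-1$, and that $J_\tau(H)\subset\{0,1\}$ for all $w\in P$ and $\tau\in\Sigma_w$.

Then there is an abelian variety $Y/\Omega$ with $E$-action such that, over a suitable finitely generated field of definition, there are $E$-linear Galois isomorphisms
$$V_\ell(Y)\cong\mathbf T(V_\ell(X_1),\dots,V_\ell(X_m))$$
for all primes $\ell\ne p$, including $\ell=2$ if $p\ne2$.
\end{lemm}

{\em Proof.} Every embedding of $E$ lies in some $\Sigma_w$ or is conjugate to one that does. So $H$ is of type $\{(-1,0),(0,-1)\}$. It is polarizable, being a direct summand of a tensor construction on polarizable Hodge structures. Hence $H\cong H_1(Y_\Cc,\Qq)$ for a complex abelian variety $Y_\Cc$ with $E$-action.

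Hodge classes on abelian varieties are absolutely Hodge, and Galois groups act on absolute Hodge classes through finite quotients \cite[Thm.~2.11, Prop.~2.9]{De}. So there is a finitely generated field of definition $F_0\subset\Cc$ over which the $\ell$-adic realizations of this isomorphism are Galois equivariant for all $\ell$. Enlarge $R$ so that its fraction field contains $F_0$ and the models over $F_0$ agree there with the $\XXX_i$. By the criterion of N\'eron--Ogg--Shafarevich, the model of $Y_\Cc$ extends to an abelian scheme $\YYY/R$.

The schemes $\XXX_i$ and $\YYY$, with their $E$-actions, descend to a finitely generated normal subring $R_0\subset R$. For $R_0$ large enough, our isomorphisms are equivariant for the Galois group of its fraction field. They are therefore isomorphisms of lisse sheaves on $\mathrm{Spec}\,R_0[1/\ell]$. Restrict them to the point $R_0\to\Omega$, and let $Y$ be the special fibre of $\YYY$. \hfill$\Box$

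\begin{prop}\label{six}
Let $B_3$ be as in Proposition \ref{families}(b). There is a geometrically simple abelian sixfold $A_6$ such that $B_{3,s}$ is a factor of $A_{6,s}$ for every closed point $s$ of a common model.
\end{prop}

{\em Proof.} Let $E$ be the compositum of $F$ and an imaginary quadratic field in which $p$ splits. Then $P=\{w\}$ and $\Sigma_w=\{\tau_j:j\in\Zz/3\}$. For each $j\in\Zz/3$ lift $B_3\otimes_FE$ by Lemma \ref{lift}, using the subsets $\{\tau_{j+1}\}$ and $\{\tau_j,\tau_{j+1}\}$. The resulting Hodge structure $H^{(j)}$ has
$$J_{\tau_j}=\{0,1\},\qquad J_{\tau_{j+1}}=\{1\},\qquad J_{\tau_{j+2}}=\{0\}.$$
So Lemma \ref{tensor} applies to $H^{(0)}\otimes_EH^{(1)}\otimes_EH^{(2)}(-1)$. Put $V=V_\ell(B_3)$. This is free of rank $2$ over $F_\ell=F\otimes\Qq_\ell$, with determinant $F_\ell(1)$. We obtain an abelian variety $Y$ such that, for all primes $\ell\neq p$,
$$V_\ell(Y)\cong\bigl(\Sym^3_{F_\ell}V(-1)\oplus V^{\oplus2}\bigr)\otimes_FE .$$

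The three constituents $V_\sigma$ of $V(B_3)$ are irreducible and pairwise non-isomorphic under the connected monodromy group. If $V_\sigma$ has the weights $x,y$, then $\Sym^3V_\sigma(-1)$ has the weights
\begin{equation}\label{cube}
x^2y^{-1},\quad x,\quad y,\quad y^2x^{-1}.
\end{equation}
So the representations $\Sym^3V_\sigma(-1)$ are also irreducible and pairwise non-isomorphic. By Theorem \ref{tate}, $Y\sim B_3^4\times Y'$, where $\Delta=\End^0(Y')$ satisfies $\Delta\otimes\Qq_\ell=M_2(F_\ell)$ for all $\ell\neq p$. Thus $\Delta$ is a quaternion algebra over $F$, and the only finite place at which it can ramify is the unique place above $p$.

Suppose that $\Delta$ is a division algebra. By reciprocity it ramifies at a real place. By Albert's classification it is then totally definite, and the Rosati involution is its canonical involution. This involution is adjoint to an alternating form on $\ol\Qq_\ell^2$. So the Weil pairing on $\Sym^3V_\sigma(-1)\otimes\ol\Qq_\ell^2$ induces a non-degenerate $\SL_2$-invariant symmetric form on $\Sym^3V_\sigma$. No such form exists.

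Hence $\Delta=M_2(F)$ and $Y'\sim A_6^2$, where $\End^0(A_6)=F$ and $V_\ell(A_6)\cong\Sym^3_{F_\ell}V(-1)$. By \eqref{cube}, the eigenvalues of $B_{3,s}$ occur among those of $A_{6,s}$, with multiplicities. \hfill$\Box$

\begin{prop}\label{ghost}
Let $B$ be a simple abelian variety over an algebraically closed field of characteristic $p$, and let $L$ be the centre of $\End^0(B)$. Assume that $L$ has a place $v$ above $p$ such that neither $0$ nor $1$ is a slope of $B[v^\infty]$. Then there are a model $\BBB/S$ of $B$ and an abelian scheme $\AAA/S$ such that $B_s$ is a factor of $A_s$ for every closed point $s$, but $\Hom(A_{\ol K},B_{\ol K})=0$.
\end{prop}

{\em Proof.} Choose a split CM field $E\supset L$ whose local degrees at $p$ are divisible by the denominators of all slopes of $B$. Choose $P$ so that it contains a place $w$ above $v$, and let $X$ be as in Proposition \ref{families}(c). Take models of $B$ and $X$ over geometrically connected varieties $S_1$ and $S_2$. Let $\Omega$ be the algebraic closure of the function field of $S_1\times S_2$.

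Order each set $\Sigma_u$, $u\in P$, and write $\Sigma_w=\{\tau_1,\dots,\tau_f\}$. Lift $B_E=B\otimes_LE$ by Lemma \ref{lift}, taking all the subsets to be initial segments. By the hypothesis on $v$, the resulting Hodge structure $H$ has $J_{\tau_1}(H)=\{1\}$ and $J_{\tau_f}(H)=\{0\}$. Lift $X$ twice, once with $I_{w,1}=\{\tau_f\}$ and once with $I_{w,1}=\{\tau_1\}$, all other subsets being empty. Call the Hodge structures $H'$ and $H''$. Then Lemma \ref{tensor} applies to $H\otimes_EH'\otimes_E(H'')^*$.

We obtain an abelian variety with Tate module $V_\ell(B_E)\otimes_E\End_E(V_\ell(X))$. By Theorem \ref{tate} it is isogenous to $B_E\times A$, where
$$V_\ell(A)\cong V_\ell(B_E)\otimes_E\mathfrak s$$
and $\mathfrak s$ is the space of $E\otimes\Qq_\ell$-linear endomorphisms of $V_\ell(X)$ of trace zero. Spread $A$ out over a smooth variety $S$ which is generically finite over $S_1\times S_2$. Every Frobenius element has the eigenvalue $1$ on each component $\mathfrak s\otimes_{E\otimes\Qq_\ell}\ol\Qq_\ell$. So $B_s$ is a factor of $A_s$.

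Since $E$ is its own centralizer in $\End^0(X)$, the connected monodromy group of $X$ is irreducible on each two-dimensional component of $V(X)$. Its derived group lies in the geometric monodromy group, because $\Gal(\ol k/k)$ is abelian. Hence no open subgroup of the geometric fundamental group of $S_2$ has non-zero invariants on $V_\ell(B_E)\otimes_E\mathfrak s$. As this group acts trivially on $V_\ell(B)$, we get $\Hom(A_{\ol K},B_{\ol K})=0$. \hfill$\Box$

\section{Specialization to closed points}

{\em In this section $C_0,C_1,C_2$ are ordinary elliptic curves over a finite field which are pairwise non-isogenous over $\ol\Ff_p$.}

\subsection*{Geometric homomorphisms}

\begin{thm}\label{geom}
Let $a\ge b\ge1$.
\begin{enumerate}
\item[(a)] $\GLG(a,b,b)$ holds if and only if $a-b\le2$ or $(a,b)\in\{(4,1),(5,2)\}$.
\item[(b)] For $0<r<b$, $\GLG(a,b,r)$ holds if and only if $r=2$, $b=3$ and $a\le5$.
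\item[(c)] $\GLG(a,b,+)$ holds if and only if $a\le4$.
\end{enumerate}
\end{thm}

{\em Proof.} For the positive assertions we may assume that $S$ is neat for $A\times B$.

(a) Let $s$ be generic for $A\times B$. Suppose that $B_s$ is a factor of $A_s$, but $B$ is not a factor of $A$. Cancelling $\gcd(A,B)$ leaves varieties $A'$ and $B'\neq0$ without common factor, such that $B'_s$ is a factor of $A'_s$.

Let $\mu$ be a dominant weight of $V(B')$. Let $\lambda$ be maximal, in the dominance order, among the weights of $V(A')$ which are $\ge\mu$. Then $\lambda$ is the highest weight of a constituent $V_\sigma$ belonging to a simple factor $A''$ of $A'$. It is not a weight of $V(B')$, since otherwise it would be maximal there too, and $V_\sigma$ would occur in $V(B')$. In particular $\lambda>\mu$. So $\mu$ is a weight of $V_\sigma$ but not a vertex, and $A''$ is not minuscule.

The set of weights of $V(B')$ is stable under the Weyl group and under $\Gal(\ol\Qq/\Qq)$. Hence it contains no vertex of any constituent of $V(A'')$. In terms of the invariants of $A''$ this gives
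$$2(a-b)\ge deo .$$
By Proposition \ref{bound} we get $a-b\ge3$, and $a-b\ge4$ if $a\le5$. This proves the principle in the listed cases.

In the other cases, Propositions \ref{OvdP} and \ref{six} give the counterexamples
$$\begin{array}{lll}
a-b\ge4: & A=A_5\times C_1^{b-1}\times C_2^{a-b-4}, & B=\Css\times C_1^{b-1};\\[2pt]
a-b=3,\ b\ge3: & A=A_6\times C_1^{b-3}, & B=B_3\times C_1^{b-3}.
\end{array}$$

(b) Let $b=3$ and $a\le5$, and assume that $A_s$ and $B_s$ always have a common factor of dimension $2$. By Proposition \ref{bound}, $B$ is minuscule. If $A$ is not, then $A$ is a simple fivefold, and at a generic $s$ eight of its ten eigenvalues are vertices of non-minuscule representations. None of these is an eigenvalue of $B_s$, which contradicts the assumption. So $A$ is minuscule.

Put $Y=\gcd(A,B)$. By Lemma \ref{gcd}, $Y_s$ has a factor of dimension $2$ for every generic $s$. So $\dim Y\in\{2,3\}$. By Lemma \ref{three}, applied with a suitable $\ell$, $Y$ is not a simple threefold. Hence $Y$ has a factor of dimension $2$.

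For the other cases, let $Z$ be a geometrically simple abelian variety of dimension $r-1$ over a finite field \cite{HZ}, with $Z=0$ if $r=1$. Take
$$\begin{array}{lll}
r\ne2: & A=Q_2\times Z\times C_1^{a-r-1}, & B=Q_2\times Z\times C_2^{b-r-1};\\[2pt]
r=2,\ b\ge4: & A=Q_4\times C_1^{a-4}, & B=Q_4\times C_2^{b-4};\\[2pt]
r=2,\ b=3,\ a\ge6: & A=A_5\times C_0\times C_1^{a-6}, & B=\Css\times C_0\times C_2.
\end{array}$$
The common factors of $A$ and $B$ have dimensions in $\{0,2,r-1,r+1\}$, $\{0,4\}$ and $\{0,1\}$ respectively, so none has dimension $r$. By Propositions \ref{OvdP} and \ref{families}(a), the geometric closed fibres always have a common factor of dimension $r$.

(c) For $a\le4$ apply Proposition \ref{bound}(b) and Lemma \ref{gcd}. For $a\ge5$ take $A=A_5\times C_1^{a-5}$ and $B=\Css\times C_2^{b-1}$. \hfill$\Box$

\subsection*{Homomorphisms over the function field}

Let $\Pi$ be a profinite group. Let $V,V'$ be continuous semisimple symplectic $\ol\Qq_\ell$-representations of $\Pi$ with $\dim V=\dim V'+2$. Assume that the characteristic polynomial of every $g\in\Pi$ on $V'$ divides that on $V$. The two remaining eigenvalues have the form $z_g^{\pm1}$. So the virtual representation $\theta=V-V'$ satisfies $\theta(g^i)=z_g^i+z_g^{-i}$.

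We call $\theta$ {\em effective} on an open subgroup if $V'$ embeds in $V$ as a representation of that subgroup. Write $\theta=V^+-V^-$, where $V^+$ and $V^-$ have no common constituent. A semisimple representation is symplectic if and only if it is self-dual and its orthogonal constituents have even multiplicity. Hence $V^+$ and $V^-$ are symplectic.

\begin{lemm}\label{char}
\begin{enumerate}
\item[(a)] The space $(\Lambda^2V^+)^\Pi$ has dimension $1$, and $V^-$ is a sum of pairwise non-isomorphic irreducible symplectic representations.
\item[(b)] If $\theta$ is effective on an open normal subgroup $H$, then every constituent of $V^\pm|_H$ occurs in $\theta|_H$.
\item[(c)] If $\theta$ is effective on an open subgroup $H$ of index $2$, then it is effective on $\Pi$.
\end{enumerate}
\end{lemm}

{\em Proof.} (a) The relation $\theta(g)^2-\theta(g^2)=2$ says that
$$\Lambda^2V^+\oplus\Sym^2V^-\cong(V^+\otimes V^-)\oplus\mathbf 1$$
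(cf.~\cite{PrR}). The invariants on the right have dimension $1$, and $\Lambda^2V^+$ has a non-zero invariant. So $(\Lambda^2V^+)^\Pi$ is a line and $(\Sym^2V^-)^\Pi=0$. This gives (a).

(b) By (a), $V^+$ is irreducible or the sum of an irreducible representation and its dual. So the constituents of $V^+|_H$ form a single orbit under $\Pi$ and duality. Those of $\theta|_H$ form a non-empty stable subset, hence the whole orbit. Finally, $V^-|_H$ embeds in $V^+|_H$.

(c) Suppose that $V^-$ has a constituent $W$. Then $W$ is symplectic and $\dim V^+\ge4$. By (b), $W$ and all constituents of $V^+$ lie over constituents of $\theta|_H$.

If $\theta|_H$ is irreducible, the irreducible representations lying over it are its two extensions to $\Pi$. These are $W$ and $W\otimes\varepsilon$, where $\varepsilon$ is the non-trivial character of $\Pi/H$. So $V^+$ contains two copies of the symplectic representation $W\otimes\varepsilon$, contrary to (a).

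Otherwise $\theta|_H=\beta\oplus\beta^{-1}$ for a character $\beta$. Since $\dim W\ge2$, $W$ is induced and $W|_H=\beta\oplus\beta^{-1}$. Then $W$ is the only irreducible representation over $\beta$ or $\beta^{-1}$. So it occurs in $V^+$, a contradiction. \hfill$\Box$

\begin{prop}\label{odd}
If $p\neq2$, then $\LG(b+1,b,b)$ holds for all $b\ge1$.
\end{prop}

{\em Proof.} Suppose there is a counterexample. After cancelling $\gcd(A,B)$ and shrinking $S$, we may assume that $\Hom_K(A,B)=0$ and $B\neq0$. Fix $\sqrt p\in\ol\Qq_\ell$, and twist $V(A)$ and $V(B)$ by the character $\Fr_s\mapsto q_s^{-1/2}$ of $\Pi=\pi_1(S)$. By Chebotarev's theorem we obtain representations $V=V^+$ and $V'=V^-$ as above.

By Theorem \ref{geom}(a), $A_{\ol K}\sim B_{\ol K}\times C$ for an elliptic curve $C$. By Lemma \ref{char}(b), $A_{\ol K}$ and $B_{\ol K}$ are isogenous to powers of $C$. We shall show that $\theta$ is effective, which contradicts Theorem \ref{tate}. By Lemma \ref{char}(c) we may replace $\Pi$ repeatedly by subgroups of index $2$.

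{\bf Case A}: $C$ is not supersingular. Let $G$ be the Zariski closure of the image of $\Pi$ in $\GL(V\oplus V')$. The divisibility of characteristic polynomials holds on $G$. The group $G^\circ$ is $\SL_2$ or its diagonal torus $T$, and it acts through copies of the standard two-dimensional representation. Let $Z$ be the centralizer of $G^\circ$ in $G$. After passing to a subgroup of index at most $2$ we have $G=G^\circ Z$.

Let $V_1\subset V$ and $V_1'\subset V'$ be the subspaces of weight $1$ for $T$. Their dimensions differ by one. For $g\in Z$, apply the divisibility to $tg$ with $t\in T$ general. This shows that the eigenvalues of $g$ on $V_1'$ occur among those on $V_1$, with multiplicities. The remaining eigenvalue is $\delta(g)$, where $\delta=\det V_1/\det V_1'$. Hence $V_1\cong V_1'\oplus\delta$ as representations of $Z$. If $G^\circ=\SL_2$, then $V=\ol\Qq_\ell^2\otimes V_1$. If $G^\circ=T$, then $G=Z$ and $V=V_1\oplus V_1^*$. The same formulas hold for $V'$, so $\theta$ is effective.

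{\bf Case B}: $C$ is supersingular. We may assume that $K\supset\Ff_{p^2}$, and that $C$ is defined over $\Ff_{p^2}$ with Frobenius equal to $p$. Put
$$M=\Hom(C_{\ol K},A_{\ol K})\otimes\Qq,\qquad M'=\Hom(C_{\ol K},B_{\ol K})\otimes\Qq.$$
These are $D_p$-vector spaces on which $\Pi$ acts linearly through a finite quotient $\Gamma$. We have $V=M\otimes_{D_p}\ol\Qq_\ell^2$ and $V'=M'\otimes_{D_p}\ol\Qq_\ell^2$. So $\theta$ is a difference of reduced traces and takes rational values. Hence every $z_g$ has order $1,2,3,4$ or $6$.

Let $\Gamma_2$ be a Sylow $2$-subgroup of $\Gamma$. By Lemma \ref{char}(c) and induction from the trivial group, $\theta$ is effective on $\Gamma_2$. So $M'$ is a direct summand of $M$ over $D_p[\Gamma_2]$, and $\theta|_{\Gamma_2}$ comes from a homomorphism $\Gamma_2\to D_p^\times$. A finite $2$-subgroup of a division algebra is cyclic or contains the quaternion group. The quaternion group spans $D_2$ over $\Qq$. Since $p\ne2$, the image of $\Gamma_2$ is cyclic, say of order $c$.

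Suppose that $c>1$. Let $\varepsilon:\Gamma_2\to\{\pm1\}$ be the character with $\varepsilon(x)=-1$ if and only if $z_x$ has order $c$. It takes the same value on elements of $\Gamma_2$ which are conjugate in $\Gamma$. Therefore the composite of the transfer $\Gamma\to\Gamma_2^{\mathrm{ab}}$ with $\varepsilon$ restricts to $\varepsilon^{[\Gamma:\Gamma_2]}=\varepsilon$ on $\Gamma_2$. Its kernel has index $2$ in $\Gamma$, and passing to this kernel halves $c$. So we may assume that $c=1$.

Some odd power of each $g\in\Gamma$ is conjugate into $\Gamma_2$. Hence $z_g$ has odd order, so $z_g^3=1$ and
$$\theta(g)=\theta(g^2)=\theta(g)^2-2 .$$
A tensor product of two symplectic representations is orthogonal. So $\theta$ is a difference of orthogonal representations, and every irreducible symplectic representation has even multiplicity in $\theta$. By Lemma \ref{char}(a), applied to the present group, every constituent of the negative part of $\theta$ is symplectic and has multiplicity $-1$. Thus $\theta$ is effective. \hfill$\Box$

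\begin{thm}\label{rat}
Let $a\ge b\ge1$.
\begin{enumerate}
\item[(a)] $\LG(a,b,b)$ holds if and only if $a=b$, or $a=b+1$ and $p\ne2$.
\item[(b)] For $0<r<b$, $\LG(a,b,r)$ is false.
\item[(c)] $\LG(a,b,+)$ holds if and only if $(a,b)=(1,1)$, or $(a,b)=(2,1)$ and $p\neq2$.
\end{enumerate}
\end{thm}

{\em Proof.} The statement $\LG(a,a,a)$ follows from Chebotarev's theorem and Theorem \ref{tate}. For $b=1$ a non-zero homomorphism is surjective. Together with Proposition \ref{odd}, this gives all the positive assertions.

Let the alternating group $\mathfrak A_4$ act on $\Zz^3$ through its three-dimensional irreducible representation, and let $Y$ be the corresponding twist of $C_0^3$. Then $Y$ is simple over $K$. Every element of $\mathfrak A_4$ has the eigenvalue $1$, so every $Y_s$ is isogenous over $k(s)$ to the product of $C_0$ and a surface. This gives the counterexamples
$$\begin{array}{lll}
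\text{(a)},\ a-b\ge2: & A=Y\times C_1^{b-1}\times C_2^{a-b-2}, & B=C_0\times C_1^{b-1};\\[2pt]
\text{(b)},\ r=2: & A=Y\times C_1^{a-3}, & B=Y\times C_2^{b-3};\\[2pt]
\text{(c)},\ a\ge3: & A=Y\times C_1^{a-3}, & B=C_0\times C_2^{b-1}.
\end{array}$$
Part (b) for $r\ne2$ follows from Theorem \ref{geom}(b) and Remark \ref{georat}.

Two cases remain. Let $\Gamma=\SL_2(\Ff_3)$, let $\rho$ be its symplectic irreducible representation of dimension $2$, and let $\chi$ be a character of order $3$. Let $\zeta$ be a primitive cube root of unity. The representations $\rho$, $\rho\chi$, $\rho\chi^2$ are pairwise non-isomorphic. If $\chi(g)=1$, they have the same eigenvalues at $g$. If $\chi(g)\neq1$, then up to a common sign $\rho(g)$ has the eigenvalues $\zeta,\zeta^2$, and the other two have the eigenvalues $1,\zeta$ and $1,\zeta^2$. So any two of them have a common eigenvalue at every $g$, and the eigenvalues of $\rho(g)$ always occur among those of $(\rho\chi\oplus\rho\chi^2)(g)$.

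Let $C$ be an elliptic curve with $j=0$, and enlarge $k$ so that all its endomorphisms are defined over $k$. Then $\Zz[\zeta]$ acts on $C$ and splits $V(C)$ into two characters $\psi_1,\psi_2$. The Hurwitz order is a free $\Zz[\zeta]$-module $M$ of rank $2$ affording $\rho$. Let $A$ and $B$ be the twists of $C\otimes_{\Zz[\zeta]}M$ and $C\otimes_{\Zz[\zeta]}(M\otimes\chi)$. Then
$$V(A)=\psi_1\rho\oplus\psi_2\rho,\qquad V(B)=\psi_1\rho\chi\oplus\psi_2\rho\chi^2 .$$
These have no common constituent, but every Frobenius element has a common eigenvalue on them. So $\LG(2,2,+)$ is false.

Finally let $p=2$. Then $\mathrm{Aut}(C)\cong\Gamma$ acts on $V(C)$ by $\rho$, and $\psi_1=\psi_2=:\psi$. Let $B$ be the twist of $C$. Let $A$ be the twist of $C\otimes_\Zz\Zz[\zeta]$, where $\Gamma$ acts diagonally, and on $\Zz[\zeta]$ by $\chi$. Then $V(B)=\psi\rho$ and $V(A)=\psi\rho\chi\oplus\psi\rho\chi^2$. So $\LG(2,1,1)$ and $\LG(2,1,+)$ are false. Multiplying $A$ and $B$ by $C_1^{b-1}$ disproves $\LG(b+1,b,b)$. \hfill$\Box$

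\begin{coro}\label{simple}
Every abelian scheme of relative dimension $g$ over a smooth $k$-variety with geometrically simple generic fibre has a geometrically simple closed fibre if and only if $g\in\{1,3\}$. The same statement for simplicity over $k(S)$ and $k(s)$ holds if and only if $g=1$.
\end{coro}

{\em Proof.} The case $g=1$ is trivial, and the geometric statement for $g=3$ follows from Lemma \ref{three}. Over a neat base, $Q_g$ for even $g$ and $A_g$ for odd $g\ge5$ disprove both statements. The threefold $Y$ in the proof of Theorem \ref{rat} disproves the second statement for $g=3$. \hfill$\Box$

\subsection*{Ordinary abelian varieties}

\begin{thm}\label{ord}
\begin{enumerate}
\item[(a)] Let $\AAA,\BBB$ be abelian schemes over $S$ such that $A$ or $B$ is ordinary. If there is a non-zero (resp.\ surjective) homomorphism $A_{s,\ol{k(s)}}\to B_{s,\ol{k(s)}}$ for every closed point $s$, then there is a non-zero (resp.\ surjective) homomorphism $A_{\ol K}\to B_{\ol K}$.
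\item[(b)] Let $B/k$ be a non-ordinary abelian variety. Then there is an abelian scheme over a smooth $k$-variety such that $B$ is a factor of every geometric closed fibre, but not of the geometric generic fibre.
\end{enumerate}
\end{thm}

{\em Proof.} (a) We may assume that $S$ is neat for $A\times B$. Since the ordinary locus is open, we may also assume that all fibres of one of the two schemes are ordinary. Now apply Lemmas \ref{serre} and \ref{gcd}.

(b) Write $B_{\ol k}\sim B_1^n\times B'$, where $n\ge1$ and $B_1$ is simple, non-ordinary, and not a factor of $B'$. The centre of $\End^0(B_1)$ is generated by a Frobenius endomorphism, so $B_1[v^\infty]$ is isoclinic for each of its places $v$ above $p$. For some $v$ the slope is neither $0$ nor $1$. Apply Proposition \ref{ghost} to $B_1$, taking $S_1$ in its proof to be the spectrum of a finite field. If $\AAA$ is the resulting abelian scheme, then $\AAA^n\times B'$ has the required properties. \hfill$\Box$

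\begin{rema}
For an individual simple $B$ which is not defined over a finite field, Theorem \ref{ord}(a) gives a sufficient condition for the geometric principle for surjections to hold against every $A$, and Proposition \ref{ghost} gives a necessary one. The two conditions differ, and we do not determine the exact condition for such $B$.
\end{rema}

\end{document}
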